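\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\Var}{\operatorname{Var}}

\newenvironment{proofof}[1]{\medskip\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\blacksquare$\medskip}

\title{On Schrijver's conjecture for graphs with arbitrary even degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a simple graph with even degrees $d_1,\dots,d_n$. Counting the Eulerian orientations of $G$ is a Littlewood--Offord problem for the incidence vectors of its edges. Schrijver conjectured in 1983 that their number is at most $\prod_i \RT(d_i+1)^{1/(d_i+1)}$, where $\RT(k)$ is the number of regular tournaments on $k$ vertices. We prove the conjecture for all but finitely many connected graphs, with no assumption on the degrees. We also show that it holds for every connected graph up to a factor of $1.24$.

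The main tool is a version of the balancing lemma of Ju\v skevi\v cius and Kurauskas for the dependent signs of a random Eulerian orientation.
\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices with positive even degrees $d_v$. Orient its edges independently and uniformly at random, and let the \emph{score} $s_v$ be the out-degree of $v$ minus its in-degree. The score vector is a sum of the vectors $e_u-e_v$, $uv\in E(G)$, with independent random signs. We study the Littlewood--Offord probability
\[
 p(G)=\pr(s_v=0\text{ for all }v)=2^{-|E(G)|}\EO(G),
\]
where $\EO(G)$ is the number of Eulerian orientations of $G$.

For even $m$ put $q_m=\binom{m}{m/2}2^{-m}$. Schrijver \cite{Sch} proved that every loopless multigraph with even degrees satisfies
\begin{equation}\label{eq.sch}
 \prod_v q_{d_v}\le p(G)\le \prod_v q_{d_v}^{1/2}.
\end{equation}
The upper bound is attained by bundles of parallel edges. For simple graphs he proposed that complete graphs are the worst case. Write $\RT(k)=\EO(K_k)$.

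\begin{conjecture}[Schrijver \cite{Sch}]\label{conj}
Every simple graph $G$ with even degrees satisfies
\begin{equation}\label{eq.conj}
 \EO(G)\le \prod_v \RT(d_v+1)^{1/(d_v+1)}.
\end{equation}
\end{conjecture}

Both sides are multiplicative over components, so only connected graphs matter. The conjecture has been checked by computer for graphs with at most 12 vertices \cite{IMZ2}, and it was recently proved for 4-regular graphs \cite{SVY}. A fuller history is given in Section~3. Our main result is the following.

\begin{theorem}\label{thm1}
There is an absolute constant $n_0$ such that \eqref{eq.conj} holds for every connected simple graph with even degrees and at least $n_0$ vertices. For these graphs the inequality is strict unless $G$ is complete.
\end{theorem}

The starting point is the balancing lemma of Ju\v skevi\v cius and Kurauskas \cite{JK}. They bound $\pr(S+T=0)$ by the larger of $\pr(S-S'=0)$ and $\pr(T-T'=0)$, where $S'$ and $T'$ are independent copies of $S$ and $T$. Iterating this, they dominate a sum of an even number of independent terms by an alternating sum of identically distributed ones. Once we condition on some scores, the signs at a vertex are no longer independent. Nevertheless, the same reflection can be carried out at each neighbour of that vertex.

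Let $a$ and $b$ be two vertices of a loopless multigraph. We call an edge $e$ at $a$ \emph{linking} in two cases. If $e$ joins $a$ to $b$, we set $x_e=1$. If $e$ is the only edge between $a$ and a vertex $u$ which has $j\ge1$ edges to $b$, we set
\begin{equation}\label{eq.x}
 x_e=\frac{j}{j+1}\cdot\frac{d_u}{d_u-1}\in\left(\tfrac12,1\right].
\end{equation}

\begin{lemma}\label{l1}
Let $H$ be a loopless multigraph with even degrees and let $a\ne b$ be vertices of $H$. Orient $H$ at random, conditioned on $s_u=0$ for all $u\notin\{a,b\}$. Then for every set $\cE$ of linking edges and every real $\theta$,
\[
 0\le \E\, e^{i\theta s_a}\le\prod_{e\in\cE}(1-x_e\sin^2\theta)^{1/2}.
\]
\end{lemma}

Suppose that $m=|\cE|$ is even. The lemma then shows that $s_a$ vanishes with probability at most $\pr(Y_1-Y_2+\dots+Y_{m-1}-Y_m=0)$, where the $Y_i$ are iid Bernoulli variables and $4\Var Y_1$ is the average of the $x_e$. So the alternating sum of \cite{JK} is again an upper bound, whatever the rest of the graph looks like.

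Lemma~\ref{l1} leads to an explicit inequality for all connected graphs.

\begin{theorem}\label{thm2}
There are numbers $\eta_d\ge0.004$, with $\eta_d\ge 0.21-O(d^{-1}\log d)$, such that every connected simple graph $G$ with positive even degrees satisfies
\[
 \EO(G)\le \exp\Big(0.21-\sum_v\frac{\eta_{d_v}}{d_v+1}\Big)\prod_v \RT(d_v+1)^{1/(d_v+1)}.
\]
\end{theorem}

\begin{corollary}\label{cor1}
Let $G$ be a connected simple graph with positive even degrees. Then \eqref{eq.conj} holds up to a factor of $1.24$. It holds with no extra factor if $\sum_v (d_v+1)^{-1}\ge53$, and in particular if $G$ has maximum degree $\Delta$ and at least $53(\Delta+1)$ vertices.
\end{corollary}

The lower bound in \eqref{eq.sch} is Pauling's estimate for the entropy of ice. Isaev, McKay and Zhang \cite{IMZ2} conjectured that it is asymptotically correct whenever the harmonic mean of the degrees tends to infinity. This also follows, with an error term that is attained by complete graphs.

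\begin{corollary}\label{cor2}
If $G$ is a simple graph on $n$ vertices whose degrees are positive, even and have harmonic mean $h$, then
\[
 0\le \frac1n\log\frac{p(G)}{\prod_v q_{d_v}}\le\frac{\log h+O(1)}{h}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{thm1} reduces Conjecture~\ref{conj} to finitely many graphs, but it does not prove the conjecture in full. We have not computed $n_0$.
\end{remark}

Section~2 contains the proof of Lemma~\ref{l1}. In Section~3 we review earlier work and prove Theorem~\ref{thm2} and its corollaries. Section~4 treats almost complete graphs and completes the proof of Theorem~\ref{thm1}. Section~5 lists some open problems.

\section{Proof of the balancing lemma for orientations}

We use the classical decomposition of an Eulerian orientation into trails, see \cite{Sch,LV,IMZ2}. Let $U=V(H)\setminus\{a,b\}$. A \emph{transition system} $\tau=(\tau_u)_{u\in U}$ splits the edges at each $u\in U$ into pairs. Following the pairs, we partition $E(H)$ into $c(\tau)$ closed trails and $(d_a+d_b)/2$ trails with both ends in $\{a,b\}$.

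Choose an orientation and a transition system uniformly at random, subject to each pair consisting of an incoming and an outgoing edge. Every orientation with zero scores on $U$ is compatible with the same number of systems, so the orientation has the law considered in Lemma~\ref{l1}. The system $\tau$ has probability proportional to $2^{c(\tau)}$, and given $\tau$ the trails are directed independently. Let $N$ be the number of trails joining $a$ to $b$. It is even, because $d_a$ is even, and given $\tau$ the score $s_a$ is a sum of $N$ independent signs. Hence
\begin{equation}\label{eq.trail}
 \E\, e^{i\theta s_a}=\E\cos^N\theta,\qquad \pr(s_a=0)=\E\, q_N=\langle \E\cos^N\theta\rangle .
\end{equation}
Here and below $\langle\cdot\rangle$ denotes the average over $\theta\in[-\frac\pi2,\frac\pi2]$.

An edge between $U$ and $\{a,b\}$ will be called \emph{terminal}. We need one property of $\tau$. Let $f$ and $f'$ be distinct terminal edges at $u$. Then
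\begin{equation}\label{eq.pair}
 \pr\big(\tau_u\text{ pairs }f\text{ with }f'\,\big|\,\tau_{u'},\ u'\ne u\big)\ge\frac1{d_u-1}.
\end{equation}
Indeed, the other pairings determine some trails from $u$ to itself and $M\le d_u$ trails from $u$ to $\{a,b\}$, two of which are $f$ and $f'$. A uniformly random half of these $M$ trails is directed into $u$. So $f$ and $f'$ have opposite directions at $u$ with probability $M/(2(M-1))$. In that case they are paired with probability $2/d_u$, and \eqref{eq.pair} follows.

\begin{proofof}{Lemma~\ref{l1}}
Put $w=|\cos\theta|$, so that $\E\,e^{i\theta s_a}=\E\,w^N\ge0$. Let $W$ be the set of vertices of $U$ that are incident with an edge of $\cE$. A vertex $u\in W$ has $j_u+1$ terminal edges, exactly one of which goes to $a$. The weight $2^{c(\tau)}$ does not depend on which one it is. We may therefore choose this edge afresh, uniformly and independently for each $u\in W$, without changing the law of $N$.

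Fix $\tau$ and take unit vectors $z_a,z_b\in\R^2$ with $z_a\cdot z_b=w$. Label each terminal edge by $z_a$ or $z_b$ according to its end. Each edge between $a$ and $b$ contributes a factor $w$ to $w^N$. Each other trail with ends in $\{a,b\}$ contributes the scalar product of the labels of its first and last edges.

Call a terminal edge at $u\in W$ \emph{far} if the edge at the other end of its trail is not a terminal edge at $u$. Let $J_u$ be the number of far edges at $u$. Take the tensor product of their labels, and multiply it by $w$ if the edge chosen to go to $a$ is not far. Let $T_u\in(\R^2)^{\otimes J_u}$ be the average of this tensor over the $j_u+1$ choices.

Apart from the factors that come from the edges between $a$ and $b$, the average of $w^N$ over all choices is obtained by contracting along the trails the tensors $T_u$ and the labels of the terminal edges at $U\setminus W$. No tensor is contracted with itself. By the Cauchy--Schwarz inequality, contracting two tensors along all their common indices gives a tensor whose Euclidean norm is at most the product of their norms. Absorbing the tensors one at a time, we see that the full contraction is at most $\prod_{u\in W}\|T_u\|$.

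The number $\|T_u\|^2$ describes $u$ glued to an independent mirror copy of itself, in the same way as $S-S'$ arises in \cite{JK}. Two independent choices contribute $1$ to it if they are the same far edge, and $w^2$ in all other cases. Thus
\[
 \|T_u\|^2=w^2+(1-w^2)\frac{J_u}{(j_u+1)^2}\le w^2+(1-w^2)\frac{J'_u}{(j_u+1)^2}=:Z_u^2,
\]
where $J'_u$ counts the terminal edges at $u$ that $\tau_u$ does not pair with a terminal edge. Note that $Z_u\ge0$ depends only on $\tau_u$.

Let $e$ be the edge of $\cE$ at $u$. By \eqref{eq.pair}, the expectation of $J'_u/(j_u+1)^2$ given all the other pairings is at most
\[
 \frac1{j_u+1}\Big(1-\frac{j_u}{d_u-1}\Big)=1-x_e .
\]
By Jensen's inequality, the conditional expectation of $Z_u$ is at most $(1-x_e\sin^2\theta)^{1/2}$. We remove the factors from $\E\prod_u Z_u$ one by one using this bound. Since $w=(1-\sin^2\theta)^{1/2}$, the edges between $a$ and $b$ also give the required factors.
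\end{proofof}

When $\cE$ has only one or two edges, the following bounds are useful.

\begin{lemma}\label{l2}
In the setting of Lemma~\ref{l1}, we have $\pr(s_a=0)\le\frac23$ if there is a linking edge, and $\pr(s_a=0)\le\frac12$ if $a$ and $b$ are adjacent.
\end{lemma}
\begin{proof}
If $a$ and $b$ are adjacent, then $N\ge2$ and we apply \eqref{eq.trail}. Otherwise take edges $e=au$ and $e'=ub$. Consider a uniformly random Eulerian orientation of $H$, with random compatible pairings at all vertices other than $u$. Given the pairings, the edges at $u$ are the ends of independently directed trails from $u$ to itself. If $e$ and $e'$ are the two ends of one trail, they form a directed path. If not, they do so with probability $\frac12$. Reversing this path maps at least half of the Eulerian orientations injectively to orientations with zero scores on $U$ and $s_a=\pm2$.
\end{proof}

\section{Connected graphs}

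The lower bound in \eqref{eq.sch} goes back to Lieb and Wu \cite{LW}. Las Vergnas \cite{LV} improved the upper bound for connected regular graphs. For simple graphs, Isaev, McKay and Zhang \cite{IMZ2} showed that the quantity in Corollary~\ref{cor2} is at most $2.7$. It is known to tend to zero for good expanders of large degree \cite{IMZ1,IMZ2} and for regular graphs of growing degree with few short closed trails \cite{HIMZ}. A machine-generated proof of the bound $O((\log d/d)^{1/3})$ for all $d$-regular graphs is reported in \cite{bench}. All these estimates allow a loss in \eqref{eq.conj} that is exponential in $n$ when the degrees are bounded. Bartzos and Samaris \cite{BS} gave bounds for connected 4-regular graphs, and Srimani, Verstraete and Yang \cite{SVY} proved Conjecture~\ref{conj} for all 4-regular graphs.

We shall use two facts about regular tournaments from \cite{IMZ1}. The first is a refinement of McKay's formula \cite{McK}: for odd $k$,
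\begin{equation}\label{eq.rt}
 p(K_k)=\Big(\frac ke\Big)^{1/2}\Big(\frac2{\pi k}\Big)^{(k-1)/2}e^{O(1/k)} .
\end{equation}
The second is the table of the exact values of $\RT(k)$ for $k\le37$. With $\kappa_d=p(K_{d+1})^{1/(d+1)}$, inequality \eqref{eq.conj} reads $p(G)\le\prod_v\kappa_{d_v}$.

The proof of Theorem~\ref{thm2} goes as follows. We contract $G$ to a single vertex by merging two vertices at a time. This writes $p(G)$ as a product of probabilities to which Lemma~\ref{l1} applies. The vertices are visited in random order, as in Radhakrishnan's proof of Br\`egman's theorem \cite{Rad}. The resulting estimate loses a little on complete graphs. To recover the loss, we keep distant parts of the visited set apart until they meet, and we gain a constant factor at each meeting. In a connected graph all the parts eventually meet. We first collect the inequalities needed to compare the loss with the gain.

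Throughout, $d$ is a positive even integer, $\gamma=0.21$ and $L_d=-\log q_d$. Since $L_{d+2}-L_d=\log\frac{d+2}{d+1}<\frac1d$, for any constant $c$
\begin{equation}\label{eq.mono}
 (L_d-c)/d\quad\text{decreases in $d$ as soon as}\quad L_d-c\ge\tfrac12 .
\end{equation}
Put $\alpha_2=1$, $\alpha_4=\frac32$, $\alpha_6=\frac75$ and $\alpha_d=\frac d{d-2}$ for $d\ge8$. Define
\[
 f_d(y)=\frac1{q_d}\big\langle(1-(1-y)\sin^2\theta)^{d/2}\big\rangle=\sum_{i=0}^{d/2}\frac{q_{2i}\,q_{d-2i}}{q_d}\,y^i .
\]

\begin{lemma}\label{l3}
For $d\ge4$ and $0\le y\le\frac12$ we have $f_d(y)\le(1-y)^{-\alpha_d/2}$.
\end{lemma}
\begin{proof}
Let $\ell=-\log(1-y)$ and $\varepsilon_d=f_d(y)\sqrt{1-y}-1$. For $d\ge10$ we prove the stronger bound $\varepsilon_d\le\ell/(d-2)$.

For $d=4,6,8$ subtract $f_d$ from $(1-y)^{-\alpha_d/2}$, and for $d=10$ subtract it from $(1-y)^{-1/2}(1+\ell/8)$. These functions have positive Taylor coefficients. Discarding the higher terms, we find that the differences are at least $y$ times
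\begin{align*}
 &0.083-0.344y+0.601y^2, &&0.1-0.005y-0.465y^2+0.495y^3,\\
 &0.095+0.041y-0.078y^2-0.548y^3, &&0.069+0.023y-0.044y^2-0.168y^3-0.644y^4,
\end{align*}
respectively. All four polynomials are positive on $[0,\frac12]$.

With $f_0=1$ we have $\sum_d q_df_dz^{d/2}=((1-z)(1-yz))^{-1/2}$. Differentiating in $z$ gives the Legendre recurrence in the form
\[
 f_{d+2}-f_d=y(f_d-f_{d-2})-\frac{y f_{d-2}}{d^2-1}.
\]
Since $f_6-f_4=y(y^2-\frac25y-\frac1{15})\le0$, the sequence $f_4,f_6,\dots$ is non-increasing. Its limit is $(1-y)^{-1/2}$, because the coefficients of $f_d$ are at most $1$ and tend to $q_{2i}$. Summing the recurrence over $d,d+2,\dots$, we obtain for $d\ge6$
\[
 \varepsilon_d\le y\,\varepsilon_{d-2}+\frac{y(1+\varepsilon_{d-2})}{2(d-1)} .
\]
Let $d\ge12$ and suppose that $\varepsilon_{d-2}\le\ell/(d-4)$. As $y\le(1-y/2)\ell$, we get
\[
 \varepsilon_d\le\ell\left(\frac y{d-4}+\frac{1-y/2+y/(d-4)}{2(d-1)}\right).
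\]
The bracket increases with $y$. At $y=\frac12$ it is at most $(\frac78+\frac1{d-4})/(d-2)\le1/(d-2)$.
\end{proof}

The next lemma gives a lower bound for $-\log\pr(s_a=0)$ that is additive over the linking edges, with a constant to spare. Let
\[
 \nu_d(x)=\frac1d\Big(L_d-\frac13+\frac{\alpha_d}2\log x\Big).
\]

\begin{lemma}\label{l4}
In the setting of Lemma~\ref{l1}, let $d$ be any even integer with $1\le|\cE|\le d$. Then
\[
 -\log\pr(s_a=0)\ge\gamma+\sum_{e\in\cE}\nu_d(x_e).
\]
If $\cE$ contains an edge between $a$ and $b$, then $\gamma$ may be replaced by $\frac13$.
\end{lemma}
\begin{proof}
Write $g=-\log\pr(s_a=0)$ and $m=|\cE|$, and first let $d\ge4$. We claim that
\begin{equation}\label{eq.lin}
 \nu_d(x)\le x/5-0.036\qquad\text{for }\tfrac12\le x\le1 .
\end{equation}
For $d=4$ and $d=6$ the maximum of $\nu_d(x)-x/5$ is attained at $x=\frac{15}{16}$ and $x=\frac7{12}$, and it is below $-0.037$ and $-0.041$ respectively. For $d\ge8$ it is attained at $x=\frac12$. For $d=8,10,12$ the value $\nu_d(\frac12)$ is below $0.0627$, $0.0636$, $0.0617$. For $d\ge14$ it is at most $(L_d-\frac13-\frac12\log2)/d<0.0631$, by \eqref{eq.mono}. This proves \eqref{eq.lin}.

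\emph{The first assertion.} Let $x$ be the average of the $x_e$. As $\nu_d$ is concave, it suffices to show that $g\ge\gamma+m\nu_d(x)$. By Lemma~\ref{l1}, \eqref{eq.trail} and the AM--GM inequality,
\[
 g\ge g_m(x):=-\log\big\langle(1-x\sin^2\theta)^{m/2}\big\rangle .
\]
By Lemma~\ref{l2} we also have $g\ge\log\frac32>0.4054$. In view of \eqref{eq.lin}, this is enough for $m=1$, and for $m=2$ when $x\le\frac23$. For $m=2$ and $x\ge\frac23$ we use $g_2(x)=-\log(1-x/2)$, which equals $\log\frac32$ at $x=\frac23$ and has derivative at least $\frac34$ from there on.

By H\"older's inequality $g_m(x)$ is concave in $m$. So for $3\le m\le d$ it suffices to compare $g_m(x)$ with $\gamma+m\nu_d(x)$ at $m=3$ and $m=d$. Lemma~\ref{l3} gives
\begin{equation}\label{eq.top}
 g_d(x)\ge L_d+\frac{\alpha_d}2\log x=\frac13+d\,\nu_d(x).
\end{equation}
Furthermore,
\[
 g_3(x)\ge\tfrac12\big(g_2(x)+g_4(x)\big)=-\tfrac12\log\big((1-\tfrac x2)(1-x+\tfrac38x^2)\big).
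\]
The right side exceeds $0.404$ at $x=\frac12$, and its derivative is at least $\frac23$ on $[\frac12,1]$. It is therefore larger than $\gamma+3(x/5-0.036)$, which equals $0.402$ at $x=\frac12$.

\emph{The second assertion.} If $m\le2$, then $g\ge\log2>\frac13+2\cdot0.164$ by Lemma~\ref{l2}. For $m\ge3$ set aside one edge between $a$ and $b$, and let $x$ be the average of the other $x_e$. It suffices to show that
\[
 -\log\big\langle|\cos\theta|\,(1-x\sin^2\theta)^{(m-1)/2}\big\rangle\ge\tfrac13+\nu_d(1)+(m-1)\nu_d(x).
\]
The left side is again concave in $m$. At $m=d$ it is at least $(g_d(1)+(d-1)g_d(x))/d$ by H\"older's inequality, and \eqref{eq.top} applies. At $m=3$ it equals $\log\frac\pi2-\log(1-x/3)$. This exceeds $0.633$ at $x=\frac12$ and has derivative at least $\frac25$. By \eqref{eq.lin} the right side is at most $0.626+\frac25(x-\frac12)$.

Finally let $d=2$, so that $\nu_2(x)\le\nu_2(1)<0.18$. The second assertion follows from $g\ge\log2=\frac13+2\nu_2(1)$. The first follows as above: $\log\frac32$ exceeds both $\gamma+\nu_2(1)$ and $\gamma+2\nu_2(\frac23)$, and $2\nu_2'(x)\le\frac34$ for $x\ge\frac23$.
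\end{proof}

We now measure the loss on complete graphs. Put
\[
 S_d=\frac{\log d!}{2d}-\frac{d-1}4\log\frac d{d-1},\qquad T_d=\log\frac{p(K_{d+1})}{q_d^{\,d}} .
\]
Let $D_d=0.048$ for $d\le8$ and $D_d=S_d/(d+1)$ for $d\ge10$. The loss is
\[
 \ell_d=(d+1)\alpha_dD_d-T_d .
\]

\begin{lemma}\label{l5}
The sequence $D_d$ is non-increasing and $D_d\ge S_d/(d+1)$. Moreover, $\ell_d\le0.206$ for all $d$, and $\ell_d\le O(d^{-1}\log d)$.
\end{lemma}
\begin{proof}
The values $\RT(k)=2$, $24$, $2640$, $3230080$, $48251508480$, $9307700611292160$ for $k=3,5,\dots,13$ give the following rounded figures.
\[
\begin{array}{c|cccccc}
 d&2&4&6&8&10&12\\ \hline
 S_d&0&0.1815&0.3204&0.4291&0.5182&0.5935\\
 T_d&0&0.1699&0.3013&0.4082&0.4970&0.5727\\
 \ell_d&0.144&0.190&0.169&0.168&0.151&0.140
\end{array}
\]
The sequence $k^{-1}\log k!$ increases, by less than $\frac1{k+1}$ from $k$ to $k+1$. The sequence $(k-1)\log\frac k{k-1}$ increases to $1$. Hence for $d\ge10$ we have $S_d\ge\frac12$ and $S_{d+2}-S_d<\frac1{d+1}\le\frac{2S_d}{d+1}$. Together with the table, this proves the claims about $D_d$.

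Let $d\ge14$. Stirling's formula gives $S_d\le\frac12\log d-\frac34+\frac{\log d+2.5}{4d}$. Writing $T_d=\frac12\log d-\frac34-t_d$, we obtain
\begin{equation}\label{eq.loss}
 \ell_d\le t_d+\frac{5\log d-3.5}{4(d-2)} .
\end{equation}
The last term decreases with $d$ and is below $0.203$ at $d=14$. For $15\le k\le37$ the exact values of $p(K_k)$ exceed the main term in \eqref{eq.rt}. Together with the Wallis bound $q_d^2\le2/(\pi(d+\frac12))$, this gives $t_d\le0$ for $14\le d\le36$. We shall prove that
\begin{equation}\label{eq.td}
 t_d\le\frac{2.05\log d-3.43}{d+1}\qquad\text{for }d\ge38 .
\end{equation}
This bound also decreases with $d$, and at $d=38$ it makes the right side of \eqref{eq.loss} less than $0.2053$. So \eqref{eq.td} completes the proof.

Let $n=d+1$. For $2\le k\le n$, contract the first $k-1$ vertices of $K_n$ to a vertex $b$, and let $a$ be the $k$th vertex. Let $r_k=\E\,q_N$ be the probability in \eqref{eq.trail}. Then $p(K_n)=\prod_k r_k$. Since $(m+1)q_m^2$ decreases and $N\le d$, Jensen's inequality gives
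\[
 r_k\ge q_d\Big(\frac n{\E N+1}\Big)^{1/2}.
\]
Each of the $n-k$ vertices of $U$ has $k$ terminal edges. Let $\pi_k$ be the probability that two given terminal edges at the same vertex lie on one trail. Let $\pi'_k$ be the corresponding probability for edges at different vertices. By symmetry,
\[
 (k-1)\pi_k+k(n-k-1)\pi'_k=1,\qquad \E N=d-(n-k)(n-k-1)\pi'_k .
\]
(For $k=n$ we simply have $N=d$, and we put $\pi_n=0$.) It follows that
\[
 \frac{\E N+1}n=\frac{k-1}k\Big(1+\frac k{(k-1)n}+\frac{(n-k)\pi_k}n\Big).
\]
Multiplying over $k$ and using $\log(1+z)\le z$, we get
\begin{equation}\label{eq.T}
 T_d\ge\frac12\log n-\frac1{2n}\Big(d+\sum_{i=1}^d\frac1i+\sum_{k=2}^d(n-k)\pi_k\Big).
\end{equation}

To bound $\pi_k$, fix $u\in U$ and apply Section~2 to a new pair of vertices, namely $u$ and the contraction of the first $k$ vertices. Let $M$ be the number of trails between them, so that $k\le M\le d$. Conditioning on $s_u=0$ reweights the law of $M$ by $q_M$. After this conditioning, the pairing at $u$ joins two given ones of the $M$ trails with probability $1/(M-1)$, by symmetry. Since $q_M/(M-1)=\langle\sin^2\theta\cos^{M-2}\theta\rangle$,
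\[
 \pi_k=\frac{\E[q_M/(M-1)]}{\E\,q_M}\le\frac1{q_d}\big\langle\tan^2\theta\;\E\cos^M\theta\big\rangle .
\]
All $d$ edges at $u$ are linking and have $x_e\ge\frac k{k+1}$, and at least two of them have $x_e=1$. Lemma~\ref{l1} therefore yields
\[
 \pi_k\le\frac1{q_d}\Big\langle\sin^2\theta\,\Big(1-\frac k{k+1}\sin^2\theta\Big)^{(d-2)/2}\Big\rangle=\frac2d\,f_d'\Big(\frac1{k+1}\Big).
\]
The sequence $\log q_{d-2i}$ is convex in $i$. Hence $q_{d-2i}\le q_{d-2}\,\omega^{i-1}$ for $1\le i\le d/2$, where $\omega=q_{d-2}^{-2/(d-2)}$. By \eqref{eq.mono}, $\omega\le q_{36}^{-1/18}<1.12$. So for $0\le y\le\frac13$,
\[
 \frac2d f_d'(y)\le\frac{(1-1.12y)^{-3/2}}{d-1}\le\frac{1+3.1y}{d-1}.
\]
For $d\ge38$ we also have $\sum_{i\le d}1/i\le\log d+0.6$ and
\[
 \sum_{k=2}^d\frac{n-k}{k+1}\le(d+2)\log\frac{d+3/2}{5/2}-(d-1)\le(d-1)(\log d-1.6).
\]
Thus the bracket in \eqref{eq.T} is at most $1.5n+4.1\log d-5.86$. As $\log n\ge\log d+1/n$, we arrive at \eqref{eq.td}.
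\end{proof}

\begin{proofof}{Theorem~\ref{thm2}}
We visit the vertices of $G$ in a uniformly random order. We maintain a partition of the visited vertices into \emph{blocks} with the following property.
\begin{quote}
$(*)$ No edge joins two different blocks, and no unvisited vertex has neighbours in two different blocks.
\end{quote}
Let $v$ be the next vertex and let $e=vu$ be an edge. If $u$ has been visited, we assign $e$ to the block of $u$ and put $x_e=1$. If $u$ is unvisited and has $j\ge1$ visited neighbours (not counting $v$), we assign $e$ to the block containing them and define $x_e$ by \eqref{eq.x}. Otherwise we call $e$ \emph{fresh}.

Let $B_1,\dots,B_{t_v}$ be the blocks that receive at least one edge. If $v$ has visited neighbours, they lie in a single block, which we take to be $B_1$. We create the block $\{v\}$ and merge it successively with $B_1,\dots,B_{t_v}$. This preserves $(*)$. Since $G$ is connected, a single block remains at the end, and so
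\begin{equation}\label{eq.blocks}
 \sum_v(1-t_v)=1 .
\end{equation}

At any moment, consider the multigraph $H$ obtained by contracting each block and deleting the loops. Its degrees are even. Initially $p(H)=p(G)$, and at the end $p(H)=1$. Merging $a=\{v\}\cup B_1\cup\dots\cup B_{i-1}$ with $b=B_i$ divides $p(H)$ by the conditional probability $r_{v,i}=\pr(s_a=0)$ of Lemma~\ref{l1}. Hence $p(G)=\prod_{v,i}r_{v,i}$.

Since $G$ is simple and $(*)$ holds, the edges assigned to $B_i$ are linking edges for this merge, with the values $x_e$ defined above. We apply Lemma~\ref{l4} with $d=d_v$ to each merge, using its second assertion for $B_1$ whenever $v$ has a visited neighbour. Let $I_v$ be the indicator that $v$ has no visited neighbour, and let $F_v$ be the number of fresh edges at $v$. With $A_d=(L_d-\frac13)/d$ and $C_d=\alpha_d/d$, we obtain
\begin{equation}\label{eq.vertex}
 L_{d_v}+\sum_i\log r_{v,i}\le\gamma(1-t_v)+(\tfrac13-\gamma)I_v+A_{d_v}F_v-\frac{C_{d_v}}2\sum_{e}\log x_e ,
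\end{equation}
where the last sum runs over the edges at $v$ that are not fresh.

We now take expectations. Clearly $\E I_v=1/(d_v+1)$. Let $u$ be a neighbour of $v$ and let $k=d_u$. For $0\le j\le k-1$, the probability that $u$ comes after $v$ and exactly $j$ neighbours of $u$ come before $v$ equals $\frac{k-j}{k(k+1)}$. In particular, $vu$ is fresh at $v$ with probability $\frac1{k+1}$. Its expected contribution to $-\frac12\sum_e\log x_e$ is
\[
 \frac12\sum_{j=1}^{k-1}\frac{k-j}{k(k+1)}\Big(\log\frac{j+1}j-\log\frac k{k-1}\Big)=\frac{S_k}{k+1}\le D_k .
\]
Summing \eqref{eq.vertex} over $v$ and using \eqref{eq.blocks}, we get
\[
 \log p(G)+\sum_vL_{d_v}\le\gamma+\sum_v\frac{\frac13-\gamma}{d_v+1}+\sum_v\sum_{u:\,uv\in E(G)}\Big(\frac{A_{d_v}}{d_u+1}+C_{d_v}D_{d_u}\Big).
\]
The sequences $A_d$, $C_d$, $D_d$ and $1/(d+1)$ are all non-increasing. For $A_d$ this follows from \eqref{eq.mono} and $A_2>A_4$. By the rearrangement inequality, applied to the two terms that belong to each edge, the double sum does not decrease when $d_u$ is replaced by $d_v$. Therefore
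\[
 \log p(G)\le\gamma+\sum_v\Big(-L_{d_v}+\frac{L_{d_v}-\gamma}{d_v+1}+\alpha_{d_v}D_{d_v}\Big).
\]
Since $\log\kappa_d=-L_d+(L_d+T_d)/(d+1)$, this says that
\[
 \log p(G)\le\gamma+\sum_v\Big(\log\kappa_{d_v}-\frac{\gamma-\ell_{d_v}}{d_v+1}\Big).
\]
By Lemma~\ref{l5}, the theorem holds with $\eta_d=\gamma-\ell_d$.
\end{proofof}

\begin{proofof}{Corollaries~\ref{cor1} and~\ref{cor2}}
Corollary~\ref{cor1} follows from $e^{0.21}<1.24$ and $53\cdot0.004>0.21$.

The lower bound in Corollary~\ref{cor2} is \eqref{eq.sch}. For the upper bound we apply Theorem~\ref{thm2} to each component. The sum of $1/(d_v+1)$ over a component is at least $1$. By \eqref{eq.rt} and Stirling's formula, $\log(\kappa_d/q_d)=(\log d+O(1))/d$. Hence
\[
 \log\frac{p(G)}{\prod_vq_{d_v}}\le\sum_v\frac{\log d_v+O(1)}{d_v},
\]
and it remains to use the concavity of $z\log(1/z)$.
\end{proofof}

\section{Almost complete graphs}

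We shall see that a large connected counterexample to Conjecture~\ref{conj} would have to be almost complete. For such graphs the two sides of \eqref{eq.conj} can differ by a factor as small as $1+O(n^{-2}\log n)$. We therefore compare $G$ with $K_n$ directly, adding the missing edges one at a time in the Fourier integral used in \cite{McK,IMZ1}.

We need the Brascamp--Lieb inequality \cite[Theorem~5.1]{BL}: if a probability density is the product of a Gaussian density and a log-concave function, then every linear functional has variance at most its variance under the Gaussian.

\begin{lemma}\label{l6}
For every $K>0$ the following holds when $n$ is large enough. If $G\ne K_n$ is a simple graph on $n$ vertices with even degrees and
\begin{equation}\label{eq.near}
 \sum_v\frac{n-1-d_v}{d_v+1}\le K\log n,
\end{equation}
then $p(G)<\prod_v\kappa_{d_v}$.
\end{lemma}
\begin{proof}
Let $H$ be any graph with $G\subseteq H\subseteq K_n$. By \eqref{eq.near}, $H$ has minimum degree $\Omega(n/\log n)$, it misses $O(n\log n)$ edges, and its degrees satisfy $\sum_v1/d_v=1+o(1)$. Let $\Omega_n$ be the convex set of all $\theta\in\R^n$ with $\theta_n=0$ and $|\theta_u-\theta_v|\le1$ for all $u,v$. Put
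\[
 I(H)=\pi^{-(n-1)}\int_{\Omega_n}\prod_{uv\in E(H)}\cos(\theta_u-\theta_v)\,d\theta_1\cdots d\theta_{n-1}.
\]

\emph{Step 1: if the degrees of $H$ are even, then $p(H)=I(H)(1+O(n^{-10}))$.} By Fourier inversion, $p(H)$ is the average of $\prod\cos(\theta_u-\theta_v)$ over $(\R/\pi\Z)^n$. The configurations that lie in an arc of length $1$ contribute exactly $I(H)$. It suffices to show that the other configurations have probability $O(n^{-10})$ under the density proportional to $\prod|\cos(\theta_u-\theta_v)|$.

Restricting to $[0,1/n]^n$ shows that the average of this product is at least $\frac12(\pi n)^{-n}$. Since $|\cos x|\le\exp(-\frac12\sin^2x)$, with probability $1-O(e^{-n})$ we have $\sum_{uv\in E(H)}\sin^2(\theta_u-\theta_v)\le4n\log n$. The sum over all pairs is then $O(n\log n)$. So all but $O(\log n)$ of the $\theta_u$ lie within $0.01$ of a single point.

Call $c$ a \emph{centre for $v$} if all but at most $\sqrt n$ of the $\theta_u$ with $u\ne v$ lie within $0.01$ of $c$. Condition on these $\theta_u$, suppose that a centre exists, and choose one, $c_v$. The conditional density of $\theta_v$ is proportional to $\prod_{u:\,uv\in E(H)}|\cos(\theta_v-\theta_u)|$. At distance at least $\frac14$ from $c_v$ this product is at most $(\cos0.24)^{d_v-\sqrt n}$. Its integral over the arc of radius $0.01$ about $c_v$ is at least $(\cos0.02)^{d_v}e^{-O(\sqrt n)}$, by Jensen's inequality and the integrability of $\log|\cos|$. So $\theta_v$ is within $\frac14$ of $c_v$ except with probability $e^{-\Omega(d_v)}$. Any two centres are within $0.02$ of each other, and a union bound over $v$ completes this step.

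\emph{Step 2: adding an edge.} Let $u$ and $v$ be non-adjacent in $H$, with degrees $d_u$ and $d_v$ in $H$. The ratio $I(H+uv)/I(H)$ is the expectation of $\cos(\theta_u-\theta_v)$ under the density proportional to the integrand of $I(H)$. This density is even, and $\log\cos x+x^2/2$ is concave on $[-1,1]$. By the Brascamp--Lieb inequality, the ratio is at least $1-R/2$, where $R$ is the effective resistance between $u$ and $v$ in $H$.

We estimate $R$ spectrally, as in \cite{LRH}. Let $A$ and $D$ be the adjacency and degree matrices of $H$. Put $P=D^{-1/2}AD^{-1/2}$ and $z=D^{-1/2}(e_u-e_v)$. Since $\operatorname{tr}P^2\le(\sum_x1/d_x)^2\le\frac54$, all eigenvalues of $P$ other than the top eigenvalue $1$ lie in $[-\frac12,\frac12]$. The vector $z$ is orthogonal to the top eigenvector, and $z^TPz=0$. Using $(1-\lambda)^{-1}=1+\lambda+\lambda^2/(1-\lambda)$, we get
\[
 R=z^T(1-P)^{-1}z\le|z|^2+2|Pz|^2\le\frac1{d_u}+\frac1{d_v}+4\Big(\frac1{d_u^2}+\frac1{d_v^2}\Big)\sum_x\frac1{d_x}.
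\]
We add the missing edges of $G$ one by one. From now on $d_v$ denotes the degree in $G$. For an absolute constant $C_1$ we obtain
\begin{equation}\label{eq.add}
 \log I(G)\le\log I(K_n)+\sum_v\sum_{j=d_v}^{n-2}\Big(\frac1{2j}+\frac{C_1}{j^2}\Big).
\end{equation}

\emph{Step 3: the complete graph.} We need an upper bound for $I(K_n)$ that is also valid for even $n$. Let $\xi_1,\dots,\xi_n$ be iid centred normal variables with variance $1/n$, and let $X=\frac1{12}\sum_{u<v}(\xi_u-\xi_v)^4$. The inequality $\cos x\le\exp(-x^2/2-x^4/12)$ gives
\[
 I(K_n)\le n^{1/2}\Big(\frac2{\pi n}\Big)^{(n-1)/2}\E\,e^{-X}.
\]
Here $\E X=\frac{n-1}{2n}$. Also $\Var X=O(1/n)$, since only $O(n^3)$ pairs of terms are dependent and each covariance is $O(n^{-4})$. As $X\ge0$, Taylor's formula shows that $\E\,e^{-X}\le e^{-\E X}+\frac12\Var X=e^{-1/2+O(1/n)}$.

Define
\[
 \phi(k)=\frac12\log\frac2{\pi k}+\frac1k\Big(\log k+\frac12\log\frac\pi{2e}\Big).
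\]
We have shown that $\frac1n\log I(K_n)\le\phi(n)+O(n^{-2})$. By \eqref{eq.rt}, $\log\kappa_d=\phi(d+1)+O(d^{-2})$ for even $d$. Moreover,
\[
 \phi(j+1)-\phi(j+2)=\frac1{2j}+\frac{\log j+O(1)}{j^2}.
\]
So there is an absolute constant $C_2$ such that, whenever $d_v\le n-2$,
\begin{equation}\label{eq.budget}
 \log\kappa_{d_v}\ge\frac1n\log I(K_n)+\sum_{j=d_v}^{n-2}\Big(\frac1{2j}+\frac{\log j-C_2}{j^2}\Big).
\end{equation}
If $d_v=n-1$, then $n$ is odd, and Step~1 gives $\log\kappa_{d_v}=\frac1n\log I(K_n)+O(n^{-11})$. Combining this with Step~1 for $G$, \eqref{eq.add} and \eqref{eq.budget}, we find that
\[
 \log p(G)-\sum_v\log\kappa_{d_v}\le O(n^{-10})-\sum_v\sum_{j=d_v}^{n-2}\frac{\log j-C_1-C_2}{j^2}.
\]
For large $n$ every term of the double sum is at least $n^{-2}$. The sum is non-empty because $G\ne K_n$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm1}}
Let $G$ be connected, let $n$ be large, and suppose that $p(G)\ge\prod_v\kappa_{d_v}$. We must show that $G=K_n$. Put $z_v=1/(d_v+1)\ge1/n$. Theorem~\ref{thm2} gives
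\[
 \sum_v\eta_{d_v}z_v\le\gamma .
\]
It also gives $\eta_{d_v}z_v\ge\psi(z_v)$, where $\psi(z)=\gamma z-Cz^2\log(1/z)$ and $C>0$ is an absolute constant. Choose $z_0>0$ such that $\psi'\ge\gamma/2$ on $(0,z_0]$. If $z_v\le z_0$, then
\[
 \eta_{d_v}z_v\ge\psi(1/n)+0.002\,(z_v-1/n).
\]
For large $n$ the same inequality holds when $z_v>z_0$, because $\eta_{d_v}\ge0.004$. Summing over $v$, we obtain
\[
 \gamma\ge\gamma-\frac{C\log n}n+0.002\sum_v\Big(z_v-\frac1n\Big).
\]
This is \eqref{eq.near} with $K=500C$. By Lemma~\ref{l6}, $G=K_n$.
\end{proofof}

\section{Open problems and concluding remarks}

The main remaining problem is to prove Conjecture~\ref{conj} for the finitely many connected graphs not covered by Theorem~\ref{thm1}. By Corollary~\ref{cor1} and the computations in \cite{IMZ2}, a connected counterexample would have at least 13 vertices and satisfy $\sum_v(d_v+1)^{-1}<53$. It would exceed the conjectured bound by a factor of less than $1.24$. Our estimates are far too crude to bring the remaining cases within reach of an exhaustive search. A version of Lemma~\ref{l6} that is valid for all $n$ would be a natural first step.

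The constant $0.21$ in Theorem~\ref{thm2} is unlikely to be optimal. Delete one edge from each of $k$ copies of $K_{d+1}$, and join the copies in a ring by $k$ new edges so that the graph is $d$-regular. The result has exactly $2(\RT(d+1)/2)^k$ Eulerian orientations. So connectivity cannot save more than a factor of $2$ for every $d+1$ vertices.

\begin{question}
Does every connected simple $d$-regular graph on $n$ vertices, with $d$ even, have at most $2\,(\RT(d+1)/2)^{n/(d+1)}e^{\varepsilon_dn/d}$ Eulerian orientations, where $\varepsilon_d\to0$ as $d\to\infty$?
\end{question}

Finally, the balancing lemma of \cite{JK} holds for arbitrary distributions, while Lemma~\ref{l1} uses the trail decomposition, which is special to random signs.

\begin{question}
Let the edges of a simple graph carry iid symmetric integer-valued flows. For which distributions do disjoint unions of complete graphs maximize, in the sense of \eqref{eq.conj}, the probability that the flow is conserved at every vertex?
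\end{question}

\begin{thebibliography}{99}

\bibitem{BS} E. Bartzos and M. Samaris, Computing and bounding the number of Eulerian orientations for certain classes of 4-regular graphs, arXiv:2609.06701 (2026).

\bibitem{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{HIMZ} M. Hasheminezhad, M. Isaev, B. D. McKay and R.-R. Zhang, On Pauling's residual entropy estimate for regular graphs with growing degree, arXiv:2509.20671 (2025).

\bibitem{IMZ1} M. Isaev, B. D. McKay and R.-R. Zhang, Cumulant expansion for counting Eulerian orientations, \emph{J. Combin. Theory Ser. B} 172 (2025), 263--314; arXiv:2309.15473.

\bibitem{IMZ2} M. Isaev, B. D. McKay and R.-R. Zhang, Correlation between residual entropy and spanning tree entropy of ice-type models on graphs, \emph{Ann. Inst. Henri Poincar\'e D} (2025); arXiv:2409.04989.

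\bibitem{JK} T. Ju\v skevi\v cius and V. Kurauskas, On Littlewood--Offord problem for arbitrary distributions (full version), arXiv preprint (2019).

\bibitem{LV} M. Las Vergnas, An upper bound for the number of Eulerian orientations of a regular graph, \emph{Combinatorica} 10 (1990), 61--65.

\bibitem{bench} Z. Li, S. Hu, T. Xiao, X. Cai, X. Tan, Y. Deng and K. Chen, OpenProblemBench: benchmarking AI on open problems in the foundational theoretical sciences, arXiv:2610.11118 (2026), Appendix E.3.

\bibitem{LW} E. H. Lieb and F. Y. Wu, Two-dimensional ferroelectric models, in \emph{Phase Transitions and Critical Phenomena}, vol. 1, Academic Press, 1972, 331--490.

\bibitem{LRH} U. von Luxburg, A. Radl and M. Hein, Hitting and commute times in large random neighborhood graphs, \emph{J. Mach. Learn. Res.} 15 (2014), 1751--1798.

\bibitem{McK} B. D. McKay, The asymptotic numbers of regular tournaments, Eulerian digraphs and Eulerian oriented graphs, \emph{Combinatorica} 10 (1990), 367--377.

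\bibitem{Rad} J. Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin. Theory Ser. A} 77 (1997), 161--164.

\bibitem{Sch} A. Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983), 375--380.

\bibitem{SVY} S. Srimani, J. Verstraete and J. Yang, Counting Eulerian orientations in regular graphs, arXiv:2611.29726 (2026).

\end{thebibliography}

\end{document}
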